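\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\Po}{{\mathtt P}_{\omega}}
\newcommand{\Eo}{{\mathtt E}_{\omega}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{An elementary proof of localization for a random walk\\ in slowly decreasing random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the continuous time random walk on $\Z^+$ in a Sinai potential of variance $\sigma^2$ per site, tilted by the slope $-bx^{-\alpha}$, where $b>0$ and $0<\alpha<1/2$. Gallesco, Popov and Sch\"utz proved that almost surely $X_t\sim(C^*\ln t/\ln\ln t)^{1/\alpha}$, with $C^*=\frac{2\alpha b}{\sigma^2(1-2\alpha)}$. We give a short, self-contained proof. Both the upper and the lower bound on the highest barrier of the potential come from one inequality for the function $e^u-1-u$. The argument needs no strong approximation, no Brownian computation and no spectral estimate.
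\end{abstract}

\section{Introduction and results}

Let $\omega=(\omega_y)_{y\geq1}$ be i.i.d.\ real random variables, with law $\IP$ and expectation $\IE$. Given $b>0$ and $\alpha\in(0,\frac12)$, put
\[
\xi_y:=\omega_y-by^{-\alpha},\qquad q_y:=\frac{e^{\xi_y}}{1+e^{\xi_y}}\quad(y\geq1),\qquad q_0:=0.
\]
In the environment $\omega$, the walk $X=(X_t)_{t\geq0}$ on $\Z^+=\{0,1,\dots\}$ jumps from $y$ to $y+1$ at rate $1-q_y$, and from $y$ to $y-1$ at rate $q_y$. Its quenched law and expectation, when it starts at $x$, are written $\Po^x$ and $\Eo^x$; without a superscript, it starts at $0$. The hypotheses are those of \cite{GPS}.

\medskip\noindent
\textbf{Condition S.} The variable $\omega_1$ has mean zero and variance $\sigma^2\in(0,\infty)$.

\medskip\noindent
\textbf{Condition K.} For some $\theta_0>0$, the expectation $\IE[e^{\theta\omega_1}]$ is finite whenever $|\theta|<\theta_0$.

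\medskip
For $b=0$ this is Sinai's walk \cite{Sinai} on the half-line, whose position at time $t$ is random on the scale $\ln^2t$. Vanishing perturbations of Sinai's regime were studied by Menshikov and Wade \cite{MW1,MW2} in a closely related discrete time model. For a bias to the right with $\alpha<1/2$, they showed that the walk is transient and that its position is $(\ln t)^{1/\alpha}$ up to powers of $\ln\ln t$. The exact asymptotics was found by Gallesco, Popov and Sch\"utz \cite[Theorem~1.1]{GPS}, and our purpose is to give a simpler proof of their result:

\begin{theo}\label{Theo}
Assume Conditions S and K, and let $C^*:=\frac{2\alpha b}{\sigma^2(1-2\alpha)}$. Then, for $\IP$-almost every $\omega$,
\[
\lim_{t\to\infty}\frac{X_t}{(C^*(\ln\ln t)^{-1}\ln t)^{1/\alpha}}=1\qquad\Po\text{-a.s.}
\]
\end{theo}

Let us compare our argument with that of \cite{GPS}, which is the only earlier proof we know of. There, the potential is coupled with a Brownian motion by the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}. Its barriers are estimated through the exact law of the maximal draw-up of a drifted Brownian motion at an independent exponential time. The walk is then controlled by the confinement and escape estimates of \cite{FGP}, the first of which rests on a spectral gap bound. Finally, many barriers are placed in series, on both sides of the walk, to make the error probabilities summable in time.

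We keep from \cite{GPS} the idea that the decisive quantity is the maximal draw-up $D_n$ of the potential on $[0,n]$, but we estimate it directly. Let $R_k$ be the height of the potential above its running minimum, let $f(u)=e^u-1-u$, and take $\theta$ close to $2b/(\sigma^2n^\alpha)$. Informally, $f(\theta R_k)$ has a drift of order $\theta^2$ per step, so in $n$ steps it climbs to about $n\theta^2$. This suggests $e^{\theta D_n}\approx n^{1-2\alpha}$, which gives the constant $C^*$. Optional stopping, with $\theta$ slightly smaller and then slightly larger, turns this into a proof of both bounds. As for the walk, we apply the Borel--Cantelli lemma over sites instead of times. A single barrier is then enough, and we only need the ruin probabilities and mean hitting times of a birth and death chain.

The ingredients have classical sources. The use of mean hitting times, together with a ruin estimate to exclude long returns, follows \cite{MW2}. Counting the attempts to cross a barrier is a standard device, cf.\ \cite{Golosov,FGP}. The recursion for $R_k$ is Lindley's \cite{Lindley}, and the choice of $\theta$ is that of Kingman's exponential bound \cite{Kingman}. The function $f$ is familiar from the mean time $\frac{\sigma^2}{2\nu^2}f(2\nu h/\sigma^2)$ that a Brownian motion with variance $\sigma^2$ and drift $-\nu$ needs to produce a draw-up $h$; see Taylor \cite{Taylor}, and Meilijson \cite{Meilijson} for related two-sided bounds for walks with i.i.d.\ steps. None of these results is assumed below. What we add is the observation that $f$ treats the discrete, inhomogeneous potential in both directions at once, by means of Lemma~\ref{Lstep}.

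The proof gives slightly more than the theorem. It uses Condition~K only for $\theta>0$, and it shows that, almost surely,
\begin{equation}\label{window}
\max_{s\leq t}X_s-X_t=O\Big(\frac{\ln^2t}{\ln\ln t}\Big).
\end{equation}

Section~\ref{s_not} expresses the hitting times of $X$ in terms of $D_n$. Section~\ref{s_lem} contains the estimates that depend on the law of the environment, and Theorem~\ref{Theo} is deduced in Section~\ref{s_proof}.

\section{Notations and auxiliary facts}\label{s_not}

We write $u^+=\max(u,0)$ and $u\wedge v=\min(u,v)$, and $\sim$ means that the ratio of the two sides tends to $1$. Throughout this section $\omega$ is fixed and arbitrary. The potential and its maximal draw-up are
\[
U(x):=\sum_{y=1}^x\xi_y,\qquad D_n:=\max_{0\leq x\leq y\leq n}\big(U(y)-U(x)\big),
\]
with $U(0)=0$. Let $\tau_x:=\inf\{t\geq0:X_t=x\}$. Since $(1-q_x)e^{U(x)}=q_xe^{U(x-1)}$ for $x\geq1$, the function $x\mapsto\sum_{z=0}^{x-1}e^{U(z)}$ is harmonic for $X$ away from $0$. This gives the usual ruin formula: for $0\leq l<x\leq n+1$,
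\begin{equation}\label{ruin}
\Po^x[\tau_{n+1}<\tau_l]=\frac{\sum_{z=l}^{x-1}e^{U(z)}}{\sum_{z=l}^{n}e^{U(z)}}.
\end{equation}

\begin{prop}\label{Phit}
For every $\omega$, $\Po$-a.s., all the $\tau_n$ are finite and
\[
n^{-2}e^{D_n}\leq\tau_{n+1}\leq n^4e^{D_n}\qquad\text{for all large }n.
\]
\end{prop}
\textit{Proof.} Let $m_x:=\Eo^x[\tau_{x+1}]$. This is finite, because before $\tau_{x+1}$ the walk moves in a finite set, from every point of which it can reach $x+1$. We have $m_0=1$, and conditioning on the first jump gives $m_x=1+q_x(m_{x-1}+m_x)$ for $x\geq1$. Equivalently, $1+m_x=2+e^{\xi_x}(1+m_{x-1})$. By induction, $1+m_x=2\sum_{z=0}^xe^{U(x)-U(z)}$, and therefore
\begin{equation}\label{mean}
\Eo[\tau_{n+1}]=\sum_{x=0}^nm_x\leq2(n+1)^2e^{D_n}.
\end{equation}

Next, choose $0\leq x\leq y\leq n$ with $U(y)-U(x)=D_n$. By \eqref{ruin}, $\Po^{x+1}[\tau_{n+1}<\tau_x]\leq e^{-D_n}$. Let $J_i$ be the time of the $i$th jump from $x$ to $x+1$, with $J_i=\infty$ if there is none. If $\tau_{n+1}\leq t$, then from some time $J_i\leq t$ the walk reaches $n+1$ before returning to $x$. By the strong Markov property,
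\begin{equation}\label{fast}
\Po[\tau_{n+1}\leq t]\leq e^{-D_n}\sum_{i\geq1}\Po[J_i\leq t]\leq te^{-D_n},
\end{equation}
since the mean number of all jumps in $[0,t]$ equals $t$.

By \eqref{mean} with Markov's inequality, and by \eqref{fast}, each of the two asserted inequalities fails with probability $O(n^{-2})$. The Borel--Cantelli lemma completes the proof.
\qed

\section{Technical lemmas}\label{s_lem}

The main step is Lemma~\ref{Ldraw}, which says that $D_n$ is asymptotic to
\[
g(n):=\frac{\alpha}{C^*}\,n^\alpha\ln n=\frac{\sigma^2\beta}{2b}\,n^\alpha\ln n,\qquad\text{where }\beta:=1-2\alpha>0.
\]
It rests on two short computations, Lemmas~\ref{Lmgf} and~\ref{Lstep}. The last lemma, Lemma~\ref{Lback}, shows that the walk stays close to its running maximum.

The function
\[
f(u):=e^u-1-u
\]
is nonnegative, decreases on $(-\infty,0]$ and increases on $[0,\infty)$. For a fixed number $a>0$ and for $n\geq2$, we set
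\begin{equation}\label{param}
\theta:=\frac{2b}{a\sigma^2n^\alpha},\qquad h:=a^2g(n),\qquad\text{so that}\quad e^{\theta h}=n^{a\beta}.
\end{equation}
We always take $n$ so large that $\theta\leq\lambda:=1\wedge(\theta_0/2)$. Constants may depend on $a$, $b$, $\alpha$ and the law of $\omega_1$, but not on $n$ or $k$.

\begin{lm}\label{Lmgf}
\emph{(i)} If $a>1$, there is $c>0$ such that, for large $n$, $\IE[e^{\theta\xi_k}]\leq\exp(-cn^{-2\alpha})$ for all $1\leq k\leq n$.

\noindent\emph{(ii)} If $a<1$, then, for large $n$, $\IE[e^{\theta\xi_k}]\geq1$ for all $k>an$.
\end{lm}
\textit{Proof.} As $0\leq f(u)\leq u^2e^{u^+}$, Conditions S and K and dominated convergence give $\IE[e^{\theta\omega_1}]-1=\IE[f(\theta\omega_1)]\sim\sigma^2\theta^2/2$. Hence, as $n\to\infty$,
\[
\ln\IE[e^{\theta\xi_k}]=(1+o(1))\frac{\sigma^2\theta^2}{2}-\theta bk^{-\alpha}
=\frac{2b^2}{a\sigma^2n^{2\alpha}}\Big(\frac1a-\Big(\frac nk\Big)^{\alpha}+o(1)\Big),
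\]
where $o(1)$ does not depend on $k$. In case (i) we have $(n/k)^\alpha\geq1>1/a$, and in case (ii) we have $(n/k)^\alpha<a^{-\alpha}<1/a$.
\qed

\begin{lm}\label{Lstep}
For all $r\geq0$ and $z\in\R$,
\[
f(z^+)\leq f\big((r+z)^+\big)-f(r)-(e^r-1)(e^z-1)\leq f(z).
\]
\end{lm}
\textit{Proof.} We have the identities
\[
f(r+z)=f(r)+f(z)+(e^r-1)(e^z-1),\qquad f(u)=f(u^+)+f(u\wedge0).
\]
So the middle expression in the lemma equals $f(z)-f((r+z)\wedge0)$. Since $z\wedge0\leq(r+z)\wedge0\leq0$, the term subtracted from $f(z)$ lies between $0$ and $f(z\wedge0)$.
\qed

\begin{lm}\label{Ldraw}
We have $D_n\sim g(n)$ as $n\to\infty$, $\IP$-a.s.
\end{lm}
\textit{Proof.} Let $R_k:=U(k)-\min_{0\leq x\leq k}U(x)$. Then
\[
R_0=0,\qquad R_k=(R_{k-1}+\xi_k)^+,\qquad D_n=\max_{k\leq n}R_k.
\]
Fix $a\neq1$, let $n$ be large, and take $\theta$ and $h$ from \eqref{param}. The variables $Y_k:=f(\theta R_k)$ are nonnegative, and they are integrable because $R_k\leq\omega_1^++\dots+\omega_k^+$. Let $\Delta_k:=\IE[Y_k-Y_{k-1}\mid\omega_1,\dots,\omega_{k-1}]$. Lemma~\ref{Lstep}, with $r=\theta R_{k-1}$ and $z=\theta\xi_k$, gives
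\begin{equation}\label{drift}
\IE[f(\theta\xi_k^+)]\leq\Delta_k-\big(e^{\theta R_{k-1}}-1\big)\big(\IE[e^{\theta\xi_k}]-1\big)\leq\IE[f(\theta\xi_k)].
\end{equation}
We stop at $T:=n\wedge\inf\{k\geq1:R_k>h\}$. The event $\{T\geq k\}$ is determined by $\omega_1,\dots,\omega_{k-1}$, so for $0\leq j<n$,
\begin{equation}\label{stop}
\IE[Y_T]=\IE[Y_{T\wedge j}]+\sum_{k=j+1}^n\IE\big[\Delta_k\mathbf 1_{\{T\geq k\}}\big].
\end{equation}

Suppose first that $a>1$. By \eqref{drift} and Lemma~\ref{Lmgf}(i), for $1\leq k\leq n$,
\[
\Delta_k\leq\IE[f(\theta\xi_k)]=\IE[e^{\theta\xi_k}]-1+\theta bk^{-\alpha}\leq\theta bk^{-\alpha}.
\]
On $\{D_n>h\}$ we have $R_T>h$. Thus \eqref{stop} with $j=0$ yields
\[
f(\theta h)\,\IP[D_n>h]\leq\IE[Y_T]\leq\theta b\sum_{k=1}^nk^{-\alpha}=O(n^{\beta}).
\]
Since $f(\theta h)\sim n^{a\beta}$, we obtain
\begin{equation}\label{upper}
\IP[D_n>a^2g(n)]=O\big(n^{-(a-1)\beta}\big)\qquad\text{for }a>1.
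\end{equation}

Suppose now that $a<1$. By \eqref{drift} and Lemma~\ref{Lmgf}(ii), for $k>an$,
\[
\Delta_k\geq\IE[f(\theta\xi_k^+)]\geq\frac{\theta^2}{2}\,\IE[(\xi_k^+)^2]\geq c'n^{-2\alpha}
\]
with a constant $c'>0$, because $\IE[(\xi_k^+)^2]\to\IE[(\omega_1^+)^2]>0$ as $k\to\infty$. On $\{D_n\leq h\}$ we have $T=n$. Thus \eqref{stop} with $j=\lfloor an\rfloor$ yields
\[
\IE[Y_T]\geq c'(1-a)\,n^{\beta}\,\IP[D_n\leq h].
\]
On the other hand, $R_{T-1}\leq h$, so $R_T\leq h+\max_{k\leq n}\omega_k^+$. By Jensen's inequality, and since $\theta\ln n\to0$,
\[
\IE[Y_T]\leq e^{\theta h}\,\IE\Big[\max_{k\leq n}e^{\theta\omega_k^+}\Big]
\leq e^{\theta h}\Big(n\,\IE[e^{\lambda\omega_1^+}]\Big)^{\theta/\lambda}\sim n^{a\beta}.
\]
Comparing the last two displays, we obtain
\begin{equation}\label{lower}
\IP[D_n\leq a^2g(n)]=O\big(n^{-(1-a)\beta}\big)\qquad\text{for }a<1.
\end{equation}

The bounds \eqref{upper} and \eqref{lower} are summable along $n_i:=\lfloor e^{\sqrt i}\rfloor$. Applying the Borel--Cantelli lemma for each positive rational $a\neq1$, we get $D_{n_i}\sim g(n_i)$, $\IP$-a.s. This extends to all $n$, because $D_n$ and $g(n)$ are nondecreasing and $g(n_{i+1})\sim g(n_i)$.
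\qed

\begin{lm}\label{Lback}
There is a constant $K$ such that, for $\IP$-almost every $\omega$, $\Po$-a.s., for all large $n$,
\[
X_t\geq n-Kn^{2\alpha}\ln n\qquad\text{for all }t\in[\tau_n,\tau_{n+1}).
\]
\end{lm}
\textit{Proof.} Take $a=2$ in \eqref{param}, let $c$ be given by Lemma~\ref{Lmgf}(i), and put $K:=2/c$. Let $l:=n-\lceil Kn^{2\alpha}\ln n\rceil$, which is positive for large $n$. If the assertion fails for $n$, then $X$ visits $l$ during $[\tau_n,\tau_{n+1})$. By the strong Markov property and \eqref{ruin}, the quenched probability of such a visit is
\[
p_n:=\Po^n[\tau_l<\tau_{n+1}]=\frac{e^{U(n)}}{\sum_{z=l}^ne^{U(z)}}\leq e^{U(n)-U(l)}.
\]
As $p_n\leq1$ and $\theta\leq1$, we have for large $n$
\[
\IE[p_n]\leq\IE[p_n^\theta]\leq\prod_{k=l+1}^n\IE[e^{\theta\xi_k}]\leq\exp\big(-c(n-l)n^{-2\alpha}\big)\leq n^{-2}.
\]
Hence the $p_n$ are summable for $\IP$-almost every $\omega$, and the Borel--Cantelli lemma applies under $\Po$.
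\qed

\section{Proof of Theorem~\ref{Theo}}\label{s_proof}

Fix an environment for which the conclusions of Lemmas~\ref{Ldraw} and~\ref{Lback} hold; this excludes only a $\IP$-null set. All the statements below hold $\Po$-a.s.

By Proposition~\ref{Phit}, $\ln\tau_{n+1}=D_n+O(\ln n)$. By Lemma~\ref{Ldraw}, both $\ln\tau_n$ and $\ln\tau_{n+1}$ are therefore asymptotic to $g(n)$. The running maximum $M_t:=\max_{s\leq t}X_s$ tends to infinity and satisfies $\tau_{M_t}\leq t<\tau_{M_t+1}$, so
\[
\ln t\sim g(M_t)=\frac{\alpha}{C^*}\,M_t^\alpha\ln M_t\qquad\text{as }t\to\infty.
\]
Taking logarithms gives $\ln\ln t\sim\alpha\ln M_t$. Dividing the first relation by the second, we find
\begin{equation}\label{max}
M_t^\alpha\sim C^*\frac{\ln t}{\ln\ln t}.
\end{equation}
Finally, Lemma~\ref{Lback} with $n=M_t$ shows that, for all large $t$,
\[
0\leq M_t-X_t\leq KM_t^{2\alpha}\ln M_t.
\]
By \eqref{max}, the right-hand side is $O(\ln^2t/\ln\ln t)$, which proves \eqref{window}. It is also $o(M_t)$, since $2\alpha<1$. Thus $X_t\sim M_t$, and Theorem~\ref{Theo} follows from \eqref{max}.
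\qed

\end{document}
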